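\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mon}{\mathrm{Mon}}

\begin{document}

\title[Function spaces of algebraic domains need not be sober]{Function spaces of algebraic domains need not be sober, and every complete lattice is a retract of one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dcpo is a retract of the function space of two algebraic domains if and only if each of its Scott irreducible subsets has a supremum. This determines the retract-closed cartesian closed category generated by the domains, and shows that the sober dcpo's generate the same one. We also construct two Lawson compact $\omega$-algebraic domains whose function space is not Scott sober. Finally, we show that for a pointed algebraic domain $D$, the function space $[D\to E]$ is sober for all domains $E$ exactly when every principal ideal of $D$ is bifinite.
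\end{abstract}

\maketitle

\section{Introduction}

A space is sober when its points can be recovered from its lattice of open sets. The notion appears in Hochster's description of the spectra of commutative rings \cite{Hoc}, and it marks the range of Stone duality \cite{GL}. In denotational semantics it is what allows a type to be described by a logic of observable properties \cite{Abr}. Every domain (continuous dcpo) is sober in its Scott topology \cite{G}, so such a description is available for as long as the constructions of semantics produce domains.

For general dcpo's the situation is different. Johnstone \cite{Joh} found a non-sober dcpo, Isbell \cite{Isb} a non-sober complete lattice, and Miao, Xi, Li and Zhao \cite{MXLZ} a countable one. Miao, Xi, Jia, Li and Zhao \cite{MXJLZ} then showed that the product of two sober dcpo's can be non-sober, and He \cite{He} obtained the same for complete lattices. Thus the sober dcpo's are not closed under the basic type constructors. This leaves two questions. Which dcpo's do they generate under these constructors? And is sobriety at least retained when one starts from domains?

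Finite products of domains are domains, so the second question is about function spaces. By the work of Smyth \cite{Smy} and Jung \cite{Jun89,Jun90}, a cartesian closed category of pointed domains consists of FS-domains or of L-domains, and in general $[D\to E]$ is not continuous. Recently Shen, Ho, Xi and Zhao \cite{SHXZ} showed that continuity can fail even if $D$ is an FS-domain. Chen proved that the RB-domains are the domains $D$ for which $[D\to E]$ is continuous for all domains $E$ (see the account in \cite{HLZZ}), and He, Li, Zhou and Zhou \cite{HLZZ} gave a parallel characterization by meet-continuity. These results do not say what the non-continuous function spaces look like. Non-sober Scott function spaces are known when the arguments are sober spaces \cite{XW,HDW}, but we know of no earlier example in which both arguments are domains.

In this paper we answer both questions. Following \cite{HGJX}, a dcpo is \emph{strongly complete} if each Scott irreducible subset has a supremum. All complete lattices and all sober dcpo's are strongly complete. Our main result (Theorem~\ref{main}) is that
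\begin{quote}
\emph{the retracts of the function spaces $[D\to E]$, with $D$ and $E$ algebraic domains, are exactly the strongly complete dcpo's.}
\end{quote}
Hence the closure of the sober dcpo's under products, function spaces and retracts is the class of strongly complete dcpo's, and a single function space of algebraic domains already reaches each of its members. Sobriety fails even for two Lawson compact $\omega$-algebraic domains (Theorem~\ref{coherent}). We also locate the boundary. A pointed algebraic domain $D$ makes $[D\to E]$ sober for every domain $E$ if and only if all principal ideals of $D$ are bifinite, and in that case $[D\to E]\times Q$ is sober for every sober dcpo $Q$ (Theorem~\ref{exponent}). In particular, sobriety of function spaces singles out the bifinite domains among the Lawson compact pointed algebraic domains, and the RB-domains among the FS-domains (Corollary~\ref{rb}).

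Several ingredients come from earlier work. The use of minimal upper bounds to fix the values of a function goes back to Smyth \cite{Smy}. Lemma~\ref{fibre} adapts de Brecht's construction of domain models for quasi-Polish spaces \cite{dB}. The irreducibility argument in Lemma~\ref{B} is that of \cite{MXLZ,MXJLZ}. The domain of directed subsets of a basis, used in Theorem~\ref{necessary}, is the algebraic cover of \cite{SHXZ}, which is also used in \cite{HLZZ}.

\section{Preliminaries}

We follow \cite{AJ,G} for standard notions, and we disregard the empty poset. A dcpo always carries its Scott topology unless another topology is named, and a continuous map of dcpo's is a Scott-continuous one. We write $[P\to Q]$ for the dcpo of continuous maps in the pointwise order. A dcpo $P$ is a \emph{retract} of $Q$ if there are continuous maps $e\colon P\to Q$ and $r\colon Q\to P$ with $r\circ e=\id_P$. A dcpo is \emph{pointed} if it has a least element $\bot$. ACC stands for the ascending chain condition.

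A nonempty subset $A$ of a space is \emph{irreducible} if any two open sets that meet $A$ have a common point in $A$. Continuous images and closures of irreducible sets are irreducible. A $T_0$ space is \emph{sober} if every irreducible closed set has a greatest element in the specialization order. The specialization order of a sober space is a dcpo in which all open sets are Scott open. We call a dcpo $P$ \emph{productively sober} if the dcpo $P\times Q$ is sober for every sober dcpo $Q$. Such a $P$ is sober.

The set of compact elements of a domain $D$ is denoted by $K(D)$. A \emph{deflation} is a continuous map $m\le\id$ with finite range. A pointed domain is an \emph{RB-domain} if its identity is a directed supremum of deflations, and it is \emph{bifinite} if it is an algebraic RB-domain. It is an \emph{FS-domain} if its identity is a directed supremum of continuous maps $\delta$, each of which has a finite set $F$ such that every $x$ satisfies $\delta(x)\le\mu\le x$ for some $\mu\in F$. A pointed domain is an \emph{L-domain} if its principal ideals are complete lattices. We use the following standard facts \cite{AJ,G,GL,Jun89}.

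\begin{enumerate}
\item[(F1)] Retracts, closed subspaces and upper subspaces of sober spaces are sober. A Scott open or Scott closed subset of a dcpo carries its own Scott topology as a subspace. So sobriety of a dcpo passes to such subsets and to retracts. Productive sobriety passes to retracts.
\item[(F2)] Every domain is sober and is a retract of an algebraic domain. If $D'$ and $E'$ are retracts of $D$ and $E$, then $[D'\to E']$ is a retract of $[D\to E]$. If $D$ is algebraic, then $[D\to E]$ is isomorphic to the dcpo $\Mon(K(D),E)$ of monotone maps.
\item[(F3)] A principal ideal of a domain is a domain with the restricted way-below relation. The RB-domains are the retracts of bifinite domains. A pointed algebraic domain $D$ is bifinite if and only if every finite subset of $K(D)$ lies in a finite \emph{normal} set $N\subseteq K(D)$, that is, one for which $N\cap\da x$ has a greatest element for all $x\in D$.
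\item[(F4)] A pointed algebraic domain $D$ is Lawson compact if and only if for all $k,l\in K(D)$ there is a finite $F\subseteq K(D)$ with $\ua k\cap\ua l=\ua F$. In that case every finite subset of $K(D)$ has only finitely many minimal upper bounds.
\end{enumerate}

We call a pointed algebraic domain \emph{locally bifinite} if all its principal ideals are bifinite. Bifinite domains and algebraic L-domains are locally bifinite.

\section{A sufficient condition}

We begin with the positive result. It is obtained by reducing to function spaces in which one of the two arguments satisfies ACC.

\begin{lemma}\label{approx}
Let $P$ be a dcpo whose identity is the supremum of a directed family of maps $\varphi_i=s_i\circ p_i$, where $p_i\colon P\to P_i$ and $s_i\colon P_i\to P$ are continuous and each $P_i$ is productively sober. Then $P$ is productively sober.
\end{lemma}

\begin{proof}
Replacing $P$ by $P\times Q$ and $\varphi_i$ by $\varphi_i\times\id_Q$, it is enough to show that $P$ is sober when all $P_i$ are sober. Let $C\subseteq P$ be irreducible and closed. The closure of $p_i(C)$ is some $\da y_i$, so the closure of $\varphi_i(C)$ is $\da c_i$ with $c_i=s_i(y_i)$. Since $\varphi_i\le\id$, we have $c_i\in C$. Since $c_i=\sup\varphi_i(C)$, the $c_i$ form a directed set. Its supremum lies in $C$ and is above every $x=\sup_i\varphi_i(x)$ in $C$.
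\end{proof}

\begin{lemma}\label{acc}
Let $K$ be a poset and $E$ an algebraic domain. Then $\Mon(K,E)$ is productively sober in each of the following cases:
\begin{enumerate}
\item $K$ satisfies ACC and its principal ideals are finite;
\item $E$ satisfies ACC.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a sober dcpo and let $C$ be an irreducible closed subset of $\Mon(K,E)\times Q$. For $k\in K$, the closure of $\{g(k):(g,z)\in C\}$ is a principal ideal $\da f(k)$. The closure of the projection of $C$ to $Q$ is a principal ideal $\da q$. The map $f$ is monotone and $(f,q)$ is an upper bound of $C$. We must show that $(f,q)\in C$. We work in the closed set $Z=\da f\times Q$, which contains $C$. By the definition of $f$,
\begin{equation}\label{star}
\text{if $e\le f(k)$ is compact, the open set $\{(g,z):g(k)\ge e\}$ meets $C$.}
\end{equation}

For an upper set $U\subseteq K$ and $g\le f$, let $g_U$ be the map that agrees with $f$ on $U$ and with $g$ elsewhere. It is monotone and depends continuously on $g$. Call $U$ \emph{admissible} if $(g,z)\in C$ implies $(g_U,z)\in C$. The empty set is admissible. Finite unions of admissible sets are admissible because $(g_U)_V=g_{U\cup V}$, and directed unions are admissible because $C$ is closed. So there is a largest admissible set $U$.

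\medskip
\textbf{Claim}: $U=K$.

Suppose not. In each case we find a larger admissible set $V$.

\textbf{Case 1}: $K$ satisfies ACC and has finite principal ideals. Let $k$ be maximal in $K\setminus U$, and put $V=U\cup\{k\}$ and $A=\da k$. Then $V$ is an upper set, and $A$ is finite and disjoint from $U$. Assume that $(g,z)\in C$ and $(g_V,z)\notin C$.

The monotone maps $s\colon A\to K(E)$ below $g_V|_A$ form a directed set with supremum $g_V|_A$. Indeed, going through a linear extension of $A$, we can choose a compact $s(j)\le g_V(j)$ above the values $s(j')$ for $j'<j$ and above finitely many prescribed compact elements of $\da g_V(j)$. Write $h[s]$ for the map that agrees with $s$ on $A$ and with $h$ elsewhere. The maps $g_V[s]=g_U[s]$ are monotone and have directed supremum $g_V$. Hence we can fix an $s$ with $(g_U[s],z)\notin C$.

The set
\[
Z'=\{(h,w)\in Z: h(j)\ge s(j)\text{ for all }j<k\}
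\]
is open in $Z$ and contains $(g,z)$. For $(h,w)\in Z'$ the map $h_U[s]$ is monotone. To see this, let $j\in A$, $l\notin A$ and $j<l$. If $j<k$, then $s(j)\le h(j)\le h_U(l)$. If $j=k$, then $l\in U$ and $s(k)\le f(k)\le f(l)=h_U(l)$. Thus $(h,w)\mapsto(h_U[s],w)$ is a continuous map from $Z'$ to $\Mon(K,E)\times Q$, and
\[
W=\{(h,w)\in Z':(h_U[s],w)\notin C\}
\]
is open in $Z$. It meets $C$ in $(g,z)$. By \eqref{star} and irreducibility, there is $(h,w)\in C\cap W$ with $h(k)\ge s(k)$. Then $h_U[s]\le h_U$ and $(h_U,w)\in C$, so $(h_U[s],w)\in C$. This contradicts $(h,w)\in W$. Hence $V$ is admissible.

\textbf{Case 2}: $E$ satisfies ACC, so that all its elements are compact. Choose $k\in K\setminus U$ with $f(k)$ maximal in $f(K\setminus U)$, and put $V=U\cup\ua k$. Then $f$ has the constant value $f(k)$ on $\ua k\setminus U$. If $(g,z)\in C$ and $g(k)\ge f(k)$, it follows that $g_V=g_U$, and so $(g_V,z)\in C$. By \eqref{star} and irreducibility, the open subset $\{(g,z)\in Z:(g_V,z)\notin C\}$ of $Z$ cannot meet $C$. Hence $V$ is admissible.

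\medskip
By the Claim, the closed set $\{z\in Q:(f,z)\in C\}$ contains the projection of $C$ to $Q$. It therefore contains $q$.
\end{proof}

For a pointed algebraic domain $D$ and a finite set $F\subseteq K(D)$, let $N_F$ be the least subset of $K(D)$ that contains $F$ and contains all minimal upper bounds, taken in $K(D)$, of its finite subsets.

\begin{lemma}\label{mub}
If $D$ is locally bifinite, then for every $x\in D$ the set $N_F\cap\da x$ is finite and has a greatest element $p_F(x)$. The poset $N_F$ satisfies ACC and has finite principal ideals. The maps $p_F\colon D\to N_F$ are continuous, and as self-maps of $D$ they form a directed family with supremum $\id_D$.
\end{lemma}

\begin{proof}
Let $N$ be a finite normal subset of the bifinite domain $\da x$ that contains $F\cap\da x$. If $k\le x$ is a minimal upper bound of a subset of $N$, then the greatest element of $N\cap\da k$ is also an upper bound of that subset, so $k\in N$. Hence $N\cup(K(D)\setminus\da x)$ contains $F$ and is closed under minimal upper bounds. It follows that $S=N_F\cap\da x$ is contained in $N$.

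As $N$ has a greatest element, we can choose $k$ minimal among the upper bounds of $S$ in $N$. If $k'\le k$ is a compact upper bound of $S$, then so is the greatest element of $N\cap\da k'$, which forces $k'=k$. Thus $k\in N_F$, and $k$ is the greatest element of $S$.

An ascending chain in $N_F$ has a supremum $x$ in $D$, and so lies in the finite set $N_F\cap\da x$. The map $p_F$ is continuous because $N_F$ consists of compact elements. Finally, $p_F$ increases with $F$ and fixes the elements of $F$.
\end{proof}

\begin{theorem}\label{sufficient}
Let $D$ and $E$ be domains, one of which is a retract of a locally bifinite domain. Then $[D\to E]$ is productively sober.
\end{theorem}

\begin{proof}
By (F1) and (F2) we may assume that both domains are algebraic and that one is locally bifinite. If $D$ is locally bifinite, the maps $g\mapsto g\circ p_F$ factor through $[N_F\to E]=\Mon(N_F,E)$. If $E$ is locally bifinite, the maps $g\mapsto p_F\circ g$ factor through $[D\to N_F]\cong\Mon(K(D),N_F)$. In both cases they form a directed family whose supremum is the identity of $[D\to E]$. Now apply Lemmas~\ref{approx} and~\ref{acc}.
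\end{proof}

The theorem applies whenever $D$ or $E$ is an RB-domain or an algebraic L-domain, whether or not $[D\to E]$ is continuous.

\section{Two algebraic domains with a non-sober function space}

All the counterexamples in this paper rest on one way of building algebraic domains. Let $\Pow(I)$ be the powerset of a set $I$. A subset $Z\subseteq\Pow(I)$ is \emph{constructible} if it is a finite Boolean combination of Scott open sets.

\begin{remark}\label{eventually}
Let $Z$ be constructible and let $\Delta\subseteq\Pow(I)$ be directed with union $x$. If $x\in Z$, then all sufficiently large members of $\Delta$ lie in $Z$, and if $x\notin Z$, then all sufficiently large members lie outside $Z$. This is clear for open sets and is preserved by finite Boolean operations. In particular, any intersection of constructible sets is closed under directed unions.
\end{remark}

\begin{lemma}\label{fibre}
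Let $A$ be an algebraic domain, and let $(O_\lambda)_{\lambda\in\Lambda}$ be Scott open subsets of $A$ such that each compact element lies in only finitely many of them. Let $(Z_\lambda)_{\lambda\in\Lambda}$ be constructible subsets of $\Pow(I)$. Then
\[
E=\{(y,x)\in A\times\Pow(I): x\in Z_\lambda\text{ whenever }y\in O_\lambda\}
\]
is closed under directed suprema in $A\times\Pow(I)$ and is an algebraic domain. Its compact elements are the pairs $(k,a)\in E$ with $k$ compact and $a$ finite.
\end{lemma}

\begin{proof}
Let $(y,x)$ be the supremum of a directed subset of $E$, and let $y\in O_\lambda$. The first coordinates lie eventually in $O_\lambda$, so the second coordinates lie eventually in $Z_\lambda$. By Remark~\ref{eventually}, $x\in Z_\lambda$. This proves the first assertion, and it follows that the pairs $(k,a)$ in the statement are compact in $E$.

Now let $(y,x)\in E$, let $k\le y$ be compact and let $a_0\subseteq x$ be finite. There are finitely many $\lambda$ with $k\in O_\lambda$, and $x\in Z_\lambda$ for each of them. By Remark~\ref{eventually}, some finite $a$ with $a_0\subseteq a\subseteq x$ lies in all these $Z_\lambda$, so that $(k,a)\in E$. Thus the pairs in the statement are cofinal among the compact elements of $A\times\Pow(I)$ below $(y,x)$. Hence those below $(y,x)$ form a directed set with supremum $(y,x)$.
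\end{proof}

For a map $g$ into such a domain $E$, we write $g_1$ and $g_2$ for its two components.

We next need a non-sober dcpo that is a closed subset of the Cantor space. We obtain it from an auxiliary dcpo $B$.

\begin{example}\label{exB}
Let $M$ be the set of formal expressions generated from the symbols $0$ and $1$ by the following rule: if $m,m'\in M$ and $s$ is a nonempty finite word over $\N$, then $\langle m,m',s\rangle\in M$. For the empty word $\varepsilon$ we use $\langle m,m',\varepsilon\rangle$ as another name for $m'$.

We define a family of pairwise disjoint posets, called \emph{blocks}. Each block has an \emph{owner} in $M$, and each of its elements has a \emph{label} in $M$.
\begin{itemize}
\item For $m,m'\in M$, the block $\Gamma_{m,m'}$ is a copy of the set of nonempty words in the prefix order. Its owner is $m$, and the label of $s$ is $\langle m,m',s\rangle$.
\item For $m,m'\in M$ and a possibly empty word $s$, the block $\Gamma_{m,m',s}$ is a copy of the chain $\N$. Its owner is $\langle m,m',s\rangle$, and the label of $k$ is $\langle m,m',sk\rangle$.
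\end{itemize}
Within a block, the labels are distinct from each other and from the owner. Each element of $M$ occurs as a label in at most two blocks.

Let $B$ be the disjoint union of $M$ and all blocks. Each block keeps its order. For $x$ in a block $\Gamma$ and $m\in M$, we put $x<m$ if $m$ is the owner of $\Gamma$ or is the label of some $x'\ge x$ in $\Gamma$. There are no other strict relations. Thus $B$ is a countable poset, $M$ is its set of maximal elements, and $B=\da M$.
\end{example}

\begin{lemma}\label{B}
The poset $B$ is a dcpo and is irreducible. For distinct $m,m'\in M$, the set $\da m\cap\da m'$ is finite.
\end{lemma}

\begin{proof}
If $m$ is not the owner of a block $\Gamma$, then $\da m\cap\Gamma$ is finite, and it is empty unless $m$ is a label in $\Gamma$. A directed set without a greatest element is an infinite subset of a single block. Its only upper bound is therefore the owner of that block, and $B$ is a dcpo. If $m\ne m'$, then at least one of them is not the owner of any given block. So $\da m\cap\da m'$ meets at most four blocks, each in a finite set.

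Let $U$ and $V$ be nonempty Scott open sets. Choose $m\in U\cap M$ and $m'\in V\cap M$. Then $\langle m,m',\varepsilon\rangle\in V$. Whenever $\langle m,m',s\rangle\in V$, the chain $\Gamma_{m,m',s}$ has its supremum in $V$, so some element $k$ of it lies in $V$, and so does its label $\langle m,m',sk\rangle$. We obtain nonempty words $s_1<s_2<\cdots$ with $\langle m,m',s_n\rangle\in V$ for all $n$. In $\Gamma_{m,m'}$ these words form a chain with supremum $m\in U$. Hence some $s_n$ lies in $U$, and its label lies in $U\cap V$.
\end{proof}

\begin{example}\label{exX}
Define $\eta\colon B\to\Pow(B)$ by $\eta(b)=\{z\in B:b\not\le z\}$. This is an order embedding that preserves directed suprema. Let $X$ be the closure of $\eta(B)$ in the Cantor topology of $\Pow(B)$, ordered by inclusion. Identify the set $B$ with $\N$, and put
\[
Z_n=\{x\subseteq\N: x\cap[0,n)=x'\cap[0,n)\text{ for some }x'\in X\}.
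\]
Each $Z_n$ is constructible and $X=\bigcap_nZ_n$. So $X$ is a dcpo whose directed suprema are unions, and $\eta\colon B\to X$ is continuous.
\end{example}

\begin{lemma}\label{X}
The dcpo $X$ is not sober.
\end{lemma}

\begin{proof}
Let $C=\{x\in X:x\subseteq\eta(m)\text{ for some }m\in M\}$, the lower set generated by $\eta(B)$.

\textbf{Claim 1}: If $x\in X$ lies below $\eta(m)$ and $\eta(m')$ for distinct $m,m'\in M$, then $x\in\eta(B)$.

Since $m\notin\eta(m)$ and $m'\notin\eta(m')$, the set $\{x':m,m'\notin x'\}$ is a neighbourhood of $x$ in the Cantor topology. It meets $\eta(B)$ in the finite set $\eta(\da m\cap\da m')$. So $x$ lies in the Cantor closure of this finite set, and hence in the set itself.

\textbf{Claim 2}: $C$ is Scott closed in $X$.

Let $\Delta\subseteq C$ be directed. If $\Delta\subseteq\eta(B)$, then $\bigcup\Delta\in\eta(B)\subseteq C$. Otherwise pick $x\in\Delta\setminus\eta(B)$. By Claim~1 there is exactly one $m\in M$ with $x\subseteq\eta(m)$. Every member of $\Delta$ above $x$ then lies below this same $\eta(m)$, and so does $\bigcup\Delta$.

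By Claim~2, $C$ is the Scott closure of the irreducible set $\eta(B)$. It has no greatest element, as the $\eta(m)$ are distinct maximal elements of it.
\end{proof}

\begin{example}\label{exT}
Let $T=\{\bot,\top\}\cup\{a_n,b_n:n\in\N\}$ be the classical domain of Plotkin. Here $\bot$ is least, $\top$ is greatest, $a_n$ and $b_n$ are incomparable, and both lie below $a_{n+1}$ and $b_{n+1}$. All elements except $\top$ are compact. Let $E_T$ be the domain given by Lemma~\ref{fibre} for $A=T$, the open sets $O_n=\ua a_n\cup\ua b_n$, and the sets $Z_n$ of Example~\ref{exX}.
\end{example}

\begin{theorem}\label{coherent}
The domains $T$ and $E_T$ are pointed, $\omega$-algebraic and Lawson compact, and $[T\to E_T]$ is not sober. For $D=T\times E_T$, the dcpo $[D\to D]$ is not sober either.
\end{theorem}

\begin{proof}
By Lemma~\ref{fibre}, $E_T$ is $\omega$-algebraic, and its least element is $(\bot,\emptyset)$. The domain $T$ is Lawson compact by (F4).

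\textbf{Claim 1}: $E_T$ is Lawson compact.

Let $(y_1,x_1)$ and $(y_2,x_2)$ be compact. Choose $n$ with $y_1,y_2\le a_n$ and $x_1\cup x_2\subseteq[0,n)$. Given an upper bound $(y,x)\in E_T$ of the two pairs, put $y'=a_n$ if $y\in O_{n+1}$, and $y'=y$ otherwise. Put $x'=x\cap[0,n)$. If $y'\in O_j$, then $j\le n$ and $x\in Z_j$, and hence $x'\in Z_j$. So $(y',x')$ is a compact element of $E_T$. It lies below $(y,x)$ and above the two given pairs. Only finitely many pairs $(y',x')$ arise, so (F4) applies.

\textbf{Claim 2}: $X$ is a retract of
\[
W=\{g\in[T\to E_T]: g_1\le\id_T,\ g_1(a_0)\ge a_0,\ g_1(b_0)\ge b_0\}.
\]

Let $g\in W$. Then $g_1$ fixes $a_0$ and $b_0$. Since $a_{n+1}$ and $b_{n+1}$ are minimal upper bounds of $\{a_n,b_n\}$, induction shows that $g_1$ fixes all $a_n$ and $b_n$. Hence $g_1(\top)=\top$, and so $g_2(\top)\in\bigcap_nZ_n=X$. Define $r(g)=g_2(\top)$, and for $x\in X$ define $e(x)\in W$ by $e(x)(t)=(t,x)$. Both maps are continuous and $r\circ e=\id_X$.

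The set $W$ is a Scott open subset of the Scott closed set $\{g:g_1\le\id_T\}$. By (F1) and Lemma~\ref{X}, $[T\to E_T]$ is not sober. The last assertion follows from (F2), as $T$ and $E_T$ are retracts of $D$.
\end{proof}

\begin{remark}
As a Cantor closed subset of $\Pow(\N)$, the set $X$ is a spectral subspace of $\Pow(\N)$. By Hochster's theorem \cite{Hoc}, Lemma~\ref{X} yields a commutative ring whose prime ideals, under reverse inclusion, form a non-sober dcpo.
\end{remark}

\section{The retracts of function spaces of domains}

We now show that the preceding example is an instance of a general fact. We first place an arbitrary sober space inside an algebraic domain, and then cut it out of a function space.

\begin{lemma}\label{upper}
The specialization order of a sober space $S$ is isomorphic to $\bigcap_{\lambda\in\Lambda}U_\lambda$ for some infinite family of Scott open subsets $U_\lambda$ of an algebraic domain $H$.
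\end{lemma}

\begin{proof}
Let $I$ be the set of open subsets of $S$. Since $S$ is sober, sending a point to its set of open neighbourhoods is an order isomorphism from $S$ onto the set of completely prime filters of $I$. These are the $x\in\Pow(I)$ that satisfy the conditions
\[
S\in x,\qquad U\cap V\in x\iff(U\in x\text{ and }V\in x),\qquad \textstyle\bigcup\mathcal U\in x\iff\mathcal U\cap x\ne\emptyset
\]
for all $U,V\in I$ and $\mathcal U\subseteq I$. Each single condition defines a constructible set. List these sets as $(Z_\lambda)_{\lambda\in\Lambda}$, with repetitions if necessary to make $\Lambda$ infinite.

Let $H$ be the domain given by Lemma~\ref{fibre} for $A=\Pow(\Lambda)$ and $O_\lambda=\{y:\lambda\in y\}$. Put $U_\lambda=\{(y,x)\in H:\lambda\in y\}$. Then $\bigcap_\lambda U_\lambda=\{\Lambda\}\times\bigcap_\lambda Z_\lambda$.
\end{proof}

\begin{example}\label{exDE}
Let $H$ be an algebraic domain and $(U_\lambda)_{\lambda\in\Lambda}$ an infinite family of Scott open subsets of $H$. Write $[\Lambda]^2$ for the set of two-element subsets of $\Lambda$. All unions below are disjoint, and there are no strict relations other than those listed.
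\begin{enumerate}
\item Let $R=\{a,b\}\cup\Lambda\cup[\Lambda]^2$. The elements $a$ and $b$ lie below all elements of $\Lambda\cup[\Lambda]^2$, and $\lambda<p$ whenever $\lambda\in p\in[\Lambda]^2$.
\item Let $D_\Lambda=R\cup\{t\}$, where $t$ lies above $a$, $b$ and every $\lambda\in\Lambda$.
\item Let $E_H=R\cup H$, where $H$ keeps its order, $a$ and $b$ lie below all elements of $H$, and $\lambda<y$ whenever $y\in U_\lambda$.
\end{enumerate}
\end{example}

\begin{lemma}\label{clopen}
The posets $D_\Lambda$ and $E_H$ are algebraic domains. The set
\[
G=\{g\in[D_\Lambda\to E_H]:g(r)=r\text{ for all }r\in R\}
\]
is Scott clopen, and it is order isomorphic to $\bigcap_\lambda U_\lambda$.
\end{lemma}

\begin{proof}
Chains in $D_\Lambda$ have at most three elements. So $D_\Lambda$ is algebraic, and every monotone map on it is continuous. A directed subset of $E_H$ either lies in $R$ and has a greatest element, or lies eventually in the upper set $H$ and has its supremum there. Since the $U_\lambda$ are open, all elements of $R\cup K(H)$ are compact in $E_H$. Every element of $E_H$ is a directed supremum of such elements, so $E_H$ is algebraic.

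The upper bounds of $\Lambda$ in $E_H$ are the elements of $\bigcap_\lambda U_\lambda$. Hence $g\mapsto g(t)$ is an order isomorphism from $G$ onto this set. A subset that is both upper and lower is Scott clopen, so it remains to show that every $h$ comparable with some $g\in G$ lies in $G$.

\textbf{Case 1}: $h\le g$. Then $h$ fixes the minimal elements $a$ and $b$. Each $\lambda$ is a minimal upper bound of $\{a,b\}$ in $E_H$, so $h$ fixes it. Each $\{\lambda,\mu\}\in[\Lambda]^2$ is a minimal upper bound of $\lambda$ and $\mu$, so $h$ fixes it too.

\textbf{Case 2}: $h\ge g$. Then $h$ fixes the elements of $[\Lambda]^2$, which are maximal in $E_H$. For distinct $\lambda,\mu,\nu\in\Lambda$, the element $\lambda$ is the greatest lower bound of $\{\lambda,\mu\}$ and $\{\lambda,\nu\}$, so $h$ fixes it. Finally, $a$ and $b$ are maximal lower bounds of $\Lambda$, so $h$ fixes them.
\end{proof}

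\begin{theorem}\label{orders}
A poset is isomorphic to the specialization order of a sober space if and only if it is isomorphic to a Scott clopen subset of $[D\to E]$ for some algebraic domains $D$ and $E$. The domain $D$ can be taken of the form $D_\Lambda$.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas~\ref{upper} and~\ref{clopen}. For sufficiency, give $[D\to E]$ the topology of pointwise convergence, whose specialization order is the pointwise order. This topology is known to be sober, and we recall the reason. If $C$ is irreducible and closed in it, let $\da f(x)$ be the closure of $\{g(x):g\in C\}$. Then $f^{-1}(V)=\bigcup_{g\in C}g^{-1}(V)$ for open $V$, so $f$ is continuous. Every subbasic neighbourhood of $f$ meets $C$, so by irreducibility $f\in C$, and $f$ is the greatest element of $C$. A Scott clopen subset is an upper set, and hence a sober subspace for this topology by (F1).
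\end{proof}

The following closure properties are elementary; compare \cite{HGJX,Jia}.

\begin{proposition}\label{closure}
The specialization order of a sober space is strongly complete. Products and retracts of strongly complete dcpo's are strongly complete. If $Q$ is strongly complete, then so is $[P\to Q]$ for every dcpo $P$.
\end{proposition}

\begin{proof}
A Scott irreducible subset of a sober space is irreducible in the given, coarser, topology. The greatest element of its closure is its supremum. In a product, the supremum of an irreducible set is computed coordinatewise. If $r\circ e=\id$ and $A$ is irreducible, then $r(\sup e(A))$ is the supremum of $A$. If $A\subseteq[P\to Q]$ is irreducible, then $f(x)=\sup\{g(x):g\in A\}$ exists for each $x$. The map $f$ is continuous because suprema commute with suprema, so $f=\sup A$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
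For a dcpo $P$, the following statements are equivalent:
\begin{enumerate}
\item $P$ is strongly complete;
\item $P$ is a retract of the specialization order of a sober space;
\item $P$ is a retract of $[D\to E]$ for some algebraic domains $D$ and $E$;
\item $P$ belongs to the least class of dcpo's that contains the sober dcpo's and is closed under products, function spaces and retracts.
\end{enumerate}
If $P$ is pointed, they are also equivalent to:
\begin{enumerate}
\item[(5)] $P$ is a retract of $[D\to D]$ for some pointed algebraic domain $D$.
\end{enumerate}
In particular, every complete lattice satisfies \textup{(5)}.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The irreducible Scott closed subsets of $P$, ordered by inclusion, form the specialization order of the sobrification of $P$. Directed suprema in it are closures of unions. The map $x\mapsto\da x$ is continuous. So is $C\mapsto\sup C$, since a set and its closure have the same upper bounds. Their composite is $\id_P$.

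(2)$\Rightarrow$(3). By Theorem~\ref{orders}, $P$ is a retract of a nonempty clopen subset $G$ of some $[D_\Lambda\to E]$. The set $G$ is in turn a retract of $[D_\Lambda\to E]$, since we may send its complement to one point of $G$.

(3)$\Rightarrow$(4) holds because domains are sober, and (4)$\Rightarrow$(1) is Proposition~\ref{closure}.

Clearly (5) implies (3). Conversely, let $P$ be pointed and satisfy (2). Take continuous maps $e\colon P\to[D_\Lambda\to E]$ and $r\colon[D_\Lambda\to E]\to P$ with $r\circ e=\id_P$, as above. Let $D'$ and $E'$ be obtained from $D_\Lambda$ and $E$ by adding new least elements. The set
\[
W=\{h\in[D'\to E']:h(a)\ne\bot\text{ and }h(b)\ne\bot\}
\]
is Scott open. Each $h\in W$ maps $D_\Lambda$ into $E$, because $D_\Lambda=\ua a\cup\ua b$. Let $e'(x)$ be the extension of $e(x)$ that sends $\bot$ to $\bot$. Let $r'(h)=r(h|_{D_\Lambda})$ for $h\in W$, and $r'(h)=\bot$ otherwise. These maps are continuous and exhibit $P$ as a retract of $[D'\to E']$. By (F2), this is a retract of $[D\to D]$ for $D=D'\times E'$.
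\end{proof}

\begin{corollary}\label{hull}
The strongly complete dcpo's form the least class that contains the algebraic domains and is closed under finite products, function spaces and retracts. The same class is generated by the domains, by the quasicontinuous domains, and by the sober dcpo's.
\end{corollary}

\begin{proof}
Each of these classes contains the algebraic domains and consists of sober dcpo's. Apply Theorem~\ref{main} and Proposition~\ref{closure}.
\end{proof}

So a property that passes to retracts holds for all function spaces of domains if and only if it holds for all strongly complete dcpo's. Not every dcpo is reached, since Johnstone's dcpo \cite{Joh} is irreducible and has no greatest element.

\begin{remark}
The theorem has a countable form: the retracts of function spaces of $\omega$-algebraic domains are exactly the retracts of specialization orders of quasi-Polish spaces. By \cite{dB}, the quasi-Polish spaces are, up to homeomorphism, the countable intersections of constructible subsets of $\Pow(\N)$. For such a space we may take $I=\Lambda=\N$ in the last step of Lemma~\ref{upper}, and then $D_\Lambda$ and $E_H$ are $\omega$-algebraic. Conversely, let $D$ and $E$ be $\omega$-algebraic. The map $g\mapsto\{(k,l):l\le g(k)\}$ identifies $[D\to E]$ with the set of those $\rho\subseteq K(D)\times K(E)$ for which $\{l:(k,l)\in\rho\}$ is an ideal that increases with $k$. This set is defined by countably many constructible conditions.
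\end{remark}

\section{The exponents that preserve sobriety}

In this section we prove a converse to Theorem~\ref{sufficient} for the exponent. A \emph{test} in a domain is a finite set of pairs $u_j\ll v_j$. A self-map $\varphi$ \emph{passes} the test if $u_j\ll\varphi(v_j)$ for all $j$. If the identity is a directed supremum of continuous maps, then every test is passed by one of them, because the sets $\{y:u_j\ll y\}$ are open. The next lemma uses the familiar device of squaring approximations.

\begin{lemma}\label{test}
A pointed domain $Q$ is an RB-domain if and only if every test in $Q$ is passed by a deflation.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. A deflation $m$ satisfies $m(x)\ll x$ for all $x$, because it maps each directed set to a finite directed set. We show that the deflations $m\circ m$ form a directed family with supremum $\id_Q$.

Let $m_1$ and $m_2$ be deflations. For $l\in\{1,2\}$ and $v\in m_l(Q)$, choose $w$ with $m_l(v)\ll w\ll v$. Let $m$ be a deflation that passes the test formed by all these pairs $(m_l(v),w)$ and $(w,v)$. For $x\in Q$ and $v=m_l(x)$, we obtain
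\[
m(m(x))\ge m(m(v))\ge m(w)\ge m_l(v)=m_l(m_l(x)).
\]
So the family is directed. If $u\ll w\ll x$, a deflation $m$ that passes $(u,w)$ and $(w,x)$ satisfies $u\le m(m(x))$. Hence the supremum is the identity.
\end{proof}

\begin{theorem}\label{necessary}
Let $D$ be a pointed domain with a principal ideal $\da d$ that is not an RB-domain. Then $[D\to E]$ is not sober for some pointed algebraic domain $E$. If $D$ has a countable basis, $E$ can be chosen $\omega$-algebraic.
\end{theorem}

\begin{proof}
By Lemma~\ref{test}, there is a test $u_j\ll v_j$ in $\da d$ that no deflation of $\da d$ passes. Fix a basis $\mathcal B$ of $D$, which necessarily contains $\bot$, and choose $b_j\in\mathcal B$ with $u_j\ll b_j\ll v_j$.

Let $A$ be the set of directed subsets of $\mathcal B$ that contain $\bot$, ordered by inclusion. It is an algebraic domain whose compact elements are its finite members. The maps
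\[
\sup\colon A\to D\qquad\text{and}\qquad f\colon D\to A,\quad f(z)=\{b\in\mathcal B:b\ll z\},
\]
are continuous. Let $E$ be the domain given by Lemma~\ref{fibre} for this $A$, the open sets $O_n=\{y\in A:|y|\ge n+2\}$, and the sets $Z_n$ of Example~\ref{exX}. Its least element is $(\{\bot\},\emptyset)$, and it is $\omega$-algebraic if $\mathcal B$ is countable. Put
\[
W=\{g\in[D\to E]:g_1\le f,\text{ and }b_j\in g_1(v_j)\text{ for all }j\}.
\]
This is a Scott open subset of a Scott closed subset of $[D\to E]$.

\textbf{Claim}: $g_1(d)$ is infinite for every $g\in W$.

Suppose that it is finite. For $z\le d$, put $m(z)=\sup g_1(z)$. Since $g_1(z)$ is a directed subset of the finite set $g_1(d)$, we have $m(z)\in g_1(d)$. Since $g_1\le f$, we have $m(z)\le z$. So $m$ is a deflation of $\da d$. But $u_j\ll b_j\le m(v_j)$ for all $j$, contrary to the choice of the test.

By the Claim, $g_1(d)$ lies in every $O_n$, and so $g_2(d)\in X$ for all $g\in W$. Define $r(g)=g_2(d)$, and for $x\in X$ define $e(x)\in W$ by $e(x)(z)=(f(z),x)$. These continuous maps make $X$ a retract of $W$. By (F1) and Lemma~\ref{X}, $[D\to E]$ is not sober.
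\end{proof}

\begin{theorem}\label{exponent}
For a pointed algebraic domain $D$, the following statements are equivalent:
\begin{enumerate}
\item every principal ideal of $D$ is bifinite;
\item $[D\to E]\times Q$ is sober for every domain $E$ and every sober dcpo $Q$;
\item $[D\to E]$ is sober for every pointed algebraic domain $E$.
\end{enumerate}
If $D$ is $\omega$-algebraic, it is enough to consider $\omega$-algebraic $E$ in \textup{(3)}.
\end{theorem}

\begin{proof}
Theorem~\ref{sufficient} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. The principal ideals of $D$ are algebraic, so Theorem~\ref{necessary} gives (3)$\Rightarrow$(1) and the last assertion.
\end{proof}

\begin{corollary}\label{rb}
Let $D$ be a pointed domain that has a greatest element, or is algebraic and Lawson compact, or is an FS-domain. Then $D$ is an RB-domain if and only if $[D\to E]$ is sober for every pointed algebraic domain $E$.
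\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{sufficient} and (F3). For sufficiency, Theorem~\ref{necessary} shows that all principal ideals of $D$ are RB-domains. If $D$ has a greatest element, we are done.

\textbf{Case 1}: $D$ is algebraic and Lawson compact. Let $F\subseteq K(D)$ be finite and let $x\in D$. By Lemma~\ref{mub}, $S=N_F\cap\da x$ is finite. By (F4), the set $F'$ consisting of $F$ and all minimal upper bounds of subsets of $S$ is finite. Hence
\[
V=\ua p_F(x)\setminus\ua(F'\setminus S)
\]
is Lawson open, and it contains $x$ because $F'\subseteq N_F$. For $y\in V$, the set $S\cup(K(D)\setminus\da y)$ contains $F$ and is closed under minimal upper bounds. So $N_F\cap\da y=S$. Thus $p_F$ is locally constant in the Lawson topology, and by compactness it has finite range. Therefore $D$ is bifinite.

\textbf{Case 2}: $D$ is an FS-domain. Let $u_j\ll v_j$ be a test. Choose a continuous $\varphi_0\le\id$ that passes it, and elements $\mu_1,\dots,\mu_n$ with $\varphi_0(D)\subseteq\da\{\mu_1,\dots,\mu_n\}$. Suppose that a continuous $\varphi_{i-1}\le\varphi_0$ passes the test. Let $m_i$ be a deflation of $\da\mu_i$ that passes all pairs $(u_j,\varphi_{i-1}(v_j))$ with $\varphi_{i-1}(v_j)\le\mu_i$. Extend $m_i$ to $D$ by the identity outside $\da\mu_i$. The extension is continuous, because $m_i\le\id$ and $\da\mu_i$ is closed. Then $\varphi_i=m_i\circ\varphi_{i-1}\le\varphi_0$ passes the test and takes finitely many values on $\varphi_0^{-1}(\da\mu_i)$. These sets cover $D$, so $\varphi_n$ is a deflation. By Lemma~\ref{test}, $D$ is an RB-domain.
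\end{proof}

\begin{remark}
There are FS-domains that are not RB-domains. This is due to Chen, Kou and Lyu (see \cite{HLZZ}), and a further example is given in \cite{Abb}. By Corollary~\ref{rb}, each of them has a non-sober function space into some pointed algebraic domain. This sharpens the failure of continuity found in \cite{SHXZ}.
\end{remark}

\section{Conclusion}

We have identified the class that domains and sober dcpo's generate under products, function spaces and retracts. It consists of the strongly complete dcpo's, and each of these is a retract of one function space of algebraic domains. We have also shown that such function spaces can be non-sober for Lawson compact $\omega$-algebraic domains, and determined the pointed algebraic exponents for which they are always sober.

Two questions remain. For an arbitrary pointed domain $D$ whose principal ideals are RB-domains, we do not know whether $[D\to E]$ is sober for all domains $E$. For the target, Theorem~\ref{sufficient} and Lemma~\ref{acc} give sufficient conditions, but we have no characterization of the domains $E$ for which $[D\to E]$ is sober for all domains $D$.

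\end{document}
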